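\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fp}{\mathfrak{p}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Transverse linear subspaces to hypersurfaces over smaller finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asgarli, Duan and Lai proved that a smooth hypersurface of degree $d$ in $\bP^n$ over $\bF_q$ has a flag of very transverse subspaces up to dimension $r$ once $q$ exceeds roughly $d^{r+1}$. We replace the exponent $r+1$ by $2(n+1)/(n-r+1)$, at the cost of a constant depending on $n$, and show that most flags then work. If the characteristic does not divide $d(d-1)(d-2)$, the exponent $\max\{100,(n+2)/(n-r+1)\}$ suffices. For $r\geq16$, the statement about most flags fails for every exponent below $n/(n-r+1)$. We also prove the bound of order $d^r$ conjectured for Frobenius classical hypersurfaces.
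\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bP^n$, $n\geq2$, be a smooth hypersurface of degree $d\geq2$. Over an infinite field, Bertini's theorem supplies smooth linear sections of $X$ in every dimension. Over $\bF_q$, all the available hyperplanes may be tangent to $X$ \cite{Kat99}. Two substitutes are known:
\begin{enumerate}[label=(\arabic*)]
\item Poonen \cite{Poo04} obtains smooth sections by hypersurfaces of large degree.
\item Ballico \cite{Bal03} obtains a smooth hyperplane section when $q\geq d(d-1)^{n-1}$.
\end{enumerate}

The second result was extended to $r$-planes, that is, linear subspaces of dimension $r$, in \cite{CMP15,MPP16}. The sharpest general statement we know is due to Asgarli, Duan and Lai \cite[Theorem~1.1]{ADL}. In their terminology, an $r$-plane is \emph{transverse} if it meets $X$ in a smooth scheme of dimension $r-1$, and \emph{very transverse} if it also lies in a transverse hyperplane over $\overline{\bF_q}$. They construct a flag $\Lambda_0\subset\dots\subset\Lambda_r$ of very transverse $i$-planes $\Lambda_i$ over $\bF_q$ when $q\geq d(d-1)^r+\beta_r$, for an explicit $\beta_r\leq d$.

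All these bounds have order $d^{r+1}$. We show that the exponent is governed by the ratio of $n$ to the codimension. Write $\rho_r(X)$ for the proportion of flags $\Lambda_0\subset\dots\subset\Lambda_r$ over $\bF_q$ in which some member is not very transverse. Below, $C_n$ depends only on $n$.

\begin{thm}\label{thm:main}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d\geq2$ over $\bF_q$, and let $0\leq r\leq n-1$. Then
$$
\rho_r(X)\leq C_n\frac{d^{\theta}}{q}\qquad\text{where}\qquad\theta=\frac{2(n+1)}{n-r+1}.
$$
In particular, if $q>C_nd^\theta$, there is a flag $\Lambda_0\subset\dots\subset\Lambda_r$ over $\bF_q$ whose members are all very transverse to $X$.
\end{thm}

For instance, $q>C_nd^4$ suffices for every $r\leq(n+1)/2$. We have $\theta<r+1$ whenever $n\geq6$ and $2\leq r\leq n-2$. The proof is in Section~\ref{sec:main}.

Recall that $X$ is \emph{Frobenius classical} if the Frobenius image of a general point of $X$ lies outside the tangent hyperplane at that point. It is conjectured in \cite[\S1]{ADL} that a bound of order $d^r$ suffices for such $X$. This was proved there for hyperplanes, and earlier for lines in $\bP^2$ and $\bP^3$ \cite{Asg19,ADL21}. Section~\ref{sec:classical} settles all cases.

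\begin{thm}\label{thm:classical}
If $X$ is Frobenius classical and $1\leq r\leq n-1$, then $\rho_r(X)\leq C_nd^r/q$.
\end{thm}

Our last two results concern the best exponent. The first, proved in Section~\ref{sec:tame}, applies in particular when the characteristic exceeds $d\geq3$.

\begin{thm}\label{thm:tame}
If the characteristic of $\bF_q$ does not divide $d(d-1)(d-2)$, then Theorem~\ref{thm:main} holds with
$$
\theta=\max\left\{100,\ \frac{n+2}{n-r+1}\right\}.
$$
\end{thm}

The second is proved in Section~\ref{sec:fermat}.

\begin{thm}\label{thm:fermat}
Let $16\leq r\leq n-1$ and $\theta<n/(n-r+1)$. There is a sequence of smooth hypersurfaces in $\bP^n$, of degrees $d\to\infty$ over prime fields $\bF_q$ with $q>d$, along which $q/d^\theta\to\infty$ and the proportion of transverse $r$-planes over $\bF_q$ tends to $0$.
\end{thm}

\begin{rmk}
In characteristic larger than $d$, the best exponent in the bound for $\rho_r$ is therefore $n/(n-r+1)+O(1)$, with an absolute implied constant. We do not determine it exactly. The examples in Theorem~\ref{thm:fermat} do have some transverse planes, so the best exponent for the existence of a single flag remains open. We have not computed $C_n$, so our bounds improve on \cite{ADL} only when $d$ is large in terms of $n$.
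\end{rmk}

\section{Existence of very transverse linear subspaces}\label{sec:main}

Put $k=\overline{\bF_q}$, $p=\operatorname{char}k$, $N=n+1$ and $c=n-r$. \emph{Rational} means defined over $\bF_q$. The constants $C$, and those implied by $\ll$, depend only on $n$. The upper bounds are trivial for $q<d$, so we assume $q\geq d$.

Let $X=\{F=0\}$ and $G=\nabla F$. The Gauss map defined by $G$ is finite on $X$, since it pulls $\mathcal O(1)$ back to an ample bundle. We view an $r$-plane as a subspace $\Lambda\subset k^N$ of dimension $r+1$, so that $\dim\Lambda^\perp=c$. It is transverse exactly when
$$
S(\Lambda)=\{x\in X: x\in\Lambda,\ G(x)\in\Lambda^\perp\}
$$
is empty.

\subsection{Strategy for proving Theorem~\ref{thm:main}}

We count points of tangency using equations that do not involve $\Lambda$. Write $z^{(j)}$ for the vector obtained by raising the entries of $z$ to the power $q^j$, and set
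$$
f_1=F,\qquad f_{2j}=z^{(j)}\cdot G(z),\qquad f_{2j+1}=z\cdot G(z)^{(j)}\qquad(j\geq1).
$$
These forms vanish on $S(\Lambda)$ for every rational $\Lambda$. The form $f_2$ is the one used in \cite{ADL}, and it goes back to St\"ohr and Voloch \cite{SV86}. Put $\delta_{2j}=q^j$ and $\delta_{2j+1}=dq^j$. The sequence $\delta_e$ is nondecreasing, and $\deg f_e\leq2\delta_e$.

For $x\in X$, let $U$ and $V$ be the smallest rational subspaces containing $x$ and $G(x)$. We call $(u,v)=(\dim U,\dim V)$ the \emph{type} of $x$. Any $u$ consecutive conjugates $x^{(j)}$ form a basis of $U$, and likewise for $V$. For rational $\Lambda$, we have $x\in S(\Lambda)$ if and only if $U\subset\Lambda\subset V^\perp$.

Let $\cM_u$ be the set of $(u+1)$-minors of $(z,z^{(1)},\dots,z^{(u)})$. Its zero set is the union of the rational subspaces of dimension $u$. Let $\cM_v^*$ be obtained from $\cM_v$ by substituting $G(z)$ for $z$. These sets have degrees at most $2q^u$ and $2dq^v$. Near $x$, they cut out $U$ and $G^{-1}(V)$.

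We use B\'ezout's theorem in the following form.

\begin{lemma}\label{lem:bezout}
Let $W\subset\bP^n$ be irreducible, and let $\Sigma_1,\dots,\Sigma_t$ be distinct irreducible subvarieties of codimension $s$ in $W$. For each step $l=1,\dots,s$, let $\cF_l$ be a set of forms of degree at most $D_l$ vanishing on all the $\Sigma_i$. Suppose that every component of $W\cap\{\cF_l=0\}$ containing some $\Sigma_i$ has codimension at least $l$ in $W$. Then $\sum\deg\Sigma_i\leq D_1\cdots D_s\deg W$.
\end{lemma}

\begin{proof}
Choose successively a general form $g_l$ of degree $D_l$ in the ideal of $\cF_l$. It vanishes on no component of $W\cap\{g_1=\dots=g_{l-1}=0\}$ containing some $\Sigma_i$. Hence the $\Sigma_i$ are components of $W\cap\{g_1=\dots=g_s=0\}$, and B\'ezout's inequality \cite[\S12.3]{Ful98} applies.
\end{proof}

The difficulty is that the $f_e$ need not intersect properly. Let $e_0\geq2$ be the least $e$ for which $\{f_1=\dots=f_e=0\}\subset\bA^N$ has codimension less than $e$. We first show that, near the points to be counted, at most one equation is lost.

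\begin{lemma}\label{lem:arc}
Let $\Lambda$ be rational and let $x$ be an isolated point of $S(\Lambda)$, of type $(u,v)$. If $l\leq\min\{2u-1,2v\}$, then $\{f_1=\dots=f_l=0\}$ has codimension at least $l-1$ at $x$.
\end{lemma}

\begin{proof}
Choose a rational basis adapted to $U\subset\Lambda\subset V^\perp\subset k^N$. Split $z=(z_1,z_2,z_3,z_4)$ accordingly, and split $g=G(z)=(g_1,g_2,g_3,g_4)$ in the dual basis. Then $x=(x_1,0,0,0)$ and $G(x)=(0,0,0,a_4)$. Consider the $n+1$ equations
$$
F=0,\quad f_{2j}=0\ \ (0<j<u),\quad f_{2i+1}=0\ \ (0<i<v),\quad z_3=0,\quad g_2=0,\quad z_4\cdot g_4=0.
$$
They include $f_1,\dots,f_l$. By Krull's theorem, it suffices to show that $x$ is an isolated solution in $\bP^n$.

If it is not, there is an arc of solutions $z\in k[[t]]^N$ with $z(0)=x$ that does not lie in $S(\Lambda)$. The orders $\alpha$ of $z_4$ and $\beta$ of $g_1$ are then positive and not both infinite. Euler's identity gives $z_1\cdot g_1=z_4\cdot g_4=0$, and the other equations read
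$$
z_1^{(j)}\cdot g_1+z_4^{(j)}\cdot g_4=0\ \ (0<j<u),\qquad z_1\cdot g_1^{(i)}+z_4\cdot g_4^{(i)}=0\ \ (0<i<v).
$$
If $\beta\leq\alpha$, the leading coefficient of $g_1$ is orthogonal to $x_1^{(j)}$ for $0\leq j<u$. If $\alpha<\beta$, the leading coefficient of $z_4$ is orthogonal to $a_4^{(i)}$ for $0\leq i<v$. Both conclusions are impossible, since these conjugates form bases.
\end{proof}

The next result shows that the loss cannot occur early. Its proof is postponed to Section~\ref{sec:technical}.

\begin{prop}\label{prop:proper}
Suppose $\theta>1$, $d>C$ and $q>Cd^\theta$. Let $e\geq2$, and let $Y\subset\{F=0\}\subset\bA^N$ be an irreducible component of the zero set of some forms of degree at most $N\delta_{e-1}$. If
$$
(\theta-1)(2\dim Y-N)\geq N,
$$
then $f_e$ does not vanish identically on $Y$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

Among the rational $r$-planes, let $\pi_r$ be the proportion for which $S(\Lambda)$ has an isolated point, and let $\nu_r$ be the proportion that are transverse but not very transverse. If $\Lambda_i$ is the first non-transverse member of a flag, then $S(\Lambda_i)$ misses the hyperplane $\Lambda_{i-1}$ of $\Lambda_i$, so it is finite. Also, a transverse subspace of a very transverse plane is very transverse. Therefore
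\begin{equation}\label{eq:flags}
\rho_r(X)\leq\pi_0+\dots+\pi_r+\nu_r.
\end{equation}

\begin{prop}\label{prop:count}
With the last sum taken over $1\leq v\leq c$ and $0\leq\sigma\leq\min\{v-1,c-v\}$,
$$
\pi_r\ll\frac{d^{r+1}}{\delta_{e_0}}+\sum_{u=1}^{r+1}\frac{d^{\min\{2u-1,\,r+1\}}}{q^u}+\sum_{v,\sigma}\frac{d^{n-v-\sigma}}{q^{c-\sigma}}.
$$
\end{prop}

\begin{proof}
Fix $u\leq r+1$ and $v\leq c$. We count the points $x$ of type $(u,v)$ that are isolated in $S(\Lambda)$ for some rational $r$-plane $\Lambda$. The proportion of rational $r$-planes between $U$ and $V^\perp$ is
\begin{equation}\label{eq:weight}
\ll q^{-uc-v(r+1)+uv}.
\end{equation}
Attach to $x$ a component $\Sigma\ni x$ of one of the following sets, and put $\sigma=\dim\Sigma$.
\begin{itemize}
\item If $u\leq v$, use $S(U)$, and put $e=2u-1$, $\cM=\cM_u$, $D=q^u$. Here $\sigma\leq u-1$. Also $\sigma\leq r+1-u$, because the $r+1-u$ further equations $G(z)\in\Lambda^\perp$ isolate $x$.
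\item If $u>v$, use $S(V^\perp)$, and put $e=2v$, $\cM=\cM_v^*$, $D=dq^v$. Here $\sigma\leq v-1$, because the Gauss map is finite. Also $\sigma\leq c-v$, because the $c-v$ further equations $z\in\Lambda$ isolate $x$.
\end{itemize}
In both cases $n-\sigma\geq e$. Near $x$, the vectors $z^{(j)}$ with $j<u$ span $U$ whenever $z\in U$, and similarly for $G(z)\in V$. So the chosen set agrees near $x$ with the zero set of $f_1,\dots,f_e$ and $\cM$, and $\Sigma$ is a component of this zero set.

Let $\Delta$ be the total degree of the varieties $\Sigma$ of a fixed dimension $\sigma$. We apply Lemma~\ref{lem:bezout}. At a step $l<e_0$ with $l\leq e$, use $f_1,\dots,f_l$. At a step with $e_0\leq l<e$, use $f_1,\dots,f_{l+1}$, as Lemma~\ref{lem:arc} permits. At the remaining steps, use $f_1,\dots,f_e$ and $\cM$. This gives
\begin{equation}\label{eq:Delta}
\Delta\ll\kappa\,\delta_1\cdots\delta_e\,D^{n-\sigma-e},\qquad
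\kappa=\begin{cases}1&\text{if }e_0>e,\\ D/\delta_{e_0}&\text{if }e_0\leq e.\end{cases}
\end{equation}

\emph{Case $u\leq v$.} Here $\Delta\ll\kappa d^uq^{u(n-u-\sigma)}$. The point $x$ is an isolated zero of $\cM_v^*$ on $\Sigma$, so the number of points is $\ll\Delta(dq^v)^\sigma$. By \eqref{eq:weight}, they contribute
\begin{equation}\label{eq:caseA}
\ll\kappa d^{u+\sigma}q^{-u-(v-u)(r+1-u-\sigma)}\leq\kappa d^{\min\{2u-1,\,r+1\}}q^{-u}.
\end{equation}

\emph{Case $u>v$.} Here $\Delta\ll\kappa d^{n-v-\sigma}q^{v(n-v-\sigma)}$. The point $x$ is an isolated zero of $\cM_u$ on $\Sigma$, so the number of points is $\ll\Delta q^{u\sigma}$. They contribute
\begin{equation}\label{eq:caseB}
\ll\Delta q^{-u(c-v-\sigma)-v(r+1)}\leq\Delta q^{-v(n-v-\sigma)-(c-\sigma)}.
\end{equation}
This is $\ll d^{n-v-\sigma}/q^{c-\sigma}$ if $e_0>e$. Otherwise it is $\ll d^{r+1}(d/q)^{c-v-\sigma}/\delta_{e_0}\leq d^{r+1}/\delta_{e_0}$.
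\end{proof}

To bound $\nu_r$, we adapt the way Poonen treats points of high degree \cite{Poo04}.

\begin{lemma}\label{lem:very}
Let $B\subset X$ have pure codimension $b\in\{1,2\}$ in $\bP^n$ and degree $\ll d^b$. The proportion of rational $r$-planes with $\dim(B\cap G^{-1}(\Lambda^\perp))\geq c-1$ is $\ll d^{r+1}q^{-bc}$. In particular, $\nu_r\ll d^{r+1}/q^c$.
\end{lemma}

\begin{proof}
Choose $z_0,\dots,z_r\in\bF_q^N$ at random. They are independent with probability at least $1/4$, and their span $\Lambda$ is then uniform. For $\Lambda$ as in the statement, there is a chain $B_0\supset\dots\supset B_{r+1}$ of varieties of dimension at least $c-1$, where $B_0$ is a component of $B$ and $B_{i+1}$ is a component of $B_i\cap\{z_i\cdot G=0\}$. At least $b$ of these inclusions are equalities.

Since $G(B_i)$ spans a vector space of dimension at least $c$, equality at a given step has probability at most $q^{-c}$. Any other step multiplies the total degree by at most $d$. The expected number of chains is therefore $\ll d^bd^{r+1-b}q^{-bc}$.

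Finally, if $\Lambda$ lies in no transverse hyperplane, then $\bP(\Lambda^\perp)$ lies in the Gauss image of $X$. So we may take $B=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $q>Cd^\theta$. As $\theta$ increases with $r$, it suffices by \eqref{eq:flags} to prove $\pi_r+\nu_r\ll d^\theta/q$.

Any term $d^A/q^m$ with $m\geq1$ and $A\leq\theta m$ is at most $d^\theta/q$. This covers the first sum in Proposition~\ref{prop:count}, since $\theta\geq2$. It covers the second sum and $\nu_r$, since $c\geq c-\sigma\geq(c+1)/2=N/\theta$.

It remains to bound $d^{r+1}/\delta_{e_0}$. If $d\leq C$, we use $\delta_{e_0}\geq q$. Otherwise, apply Proposition~\ref{prop:proper} to a component of $\{f_1=\dots=f_{e_0-1}=0\}$ on which $f_{e_0}$ vanishes. We get $(\theta-1)(N-2(e_0-1))<N$. Since $\theta=2N/(N-r)$, this says that $e_0-1>Nr/(N+r)$. Hence
$$
\theta(e_0-1)/2\geq N^2r/(N^2-r^2)\geq r.
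$$
For odd $e_0$ we have $\delta_{e_0}=dq^{(e_0-1)/2}$, and for even $e_0$ we have $\delta_{e_0}=q^{e_0/2}$. In both cases $\delta_{e_0}\geq d^{r+1}(q/d^\theta)$, as required.
\end{proof}

\subsection{Some technical lemmas}\label{sec:technical}

We now prove Proposition~\ref{prop:proper}, using two results from the literature.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact:chardin} (Chardin \cite{Cha89}) On a reduced affine variety over $k$ of pure dimension $m$ and degree $\Delta$, the polynomials of degree at most $T$ span a space of dimension at most $\Delta\binom{T+m}{m}$.
\item\label{fact:SS} (Scheja--Storch \cite[Satz~3.3]{SS75}; see also \cite[\S3]{BMP}) Let $g_1,\dots,g_s$ be polynomials in $s$ variables over a field, and let $A$ be the product of the local rings of their zero scheme at its isolated points. Write $g_i(\zeta)-g_i(\zeta')=\sum_jb_{ij}(\zeta_j-\zeta_j')$. Then the tensor $\det(b_{ij})\in A\otimes A$ induces an isomorphism $A^*\to A$.
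\end{enumerate}
In \ref{fact:SS}, the statement for the product follows from the one for each local ring, because the tensor is killed by every $\zeta_j-\zeta_j'$. If $\deg g_i\leq T$, it shows that $A$ is spanned by monomials of degree at most $sT$. The next argument follows the method of Chardin and Philippon \cite{CP99}.

\begin{lemma}\label{lem:conormal}
Give the variables of $k[z_1,\dots,z_M]$ positive integer weights $w_i$. Let $\fp$ be a minimal prime of an ideal $I$ generated in weighted degree at most $T$. Then the localization of $\fp$ at $\fp$ is generated by elements of $\fp$ of weighted degree at most $T'=3M^2T$.
\end{lemma}

\begin{proof}
Otherwise all these elements lie in a $\fp$-primary ideal $\mathfrak a$ of length $2$. In particular, $I\subset\mathfrak a$. Substitute $z_i=\varphi_i(\zeta_i)$, where $\varphi_i$ has degree $w_i$ and is chosen so that the resulting cover is \'etale over $\fp$. The ring $k[\zeta]$ is free over $k[z]$ on the monomials $\zeta^\alpha$ with $\alpha_i<w_i$, compatibly with degrees. Hence $\mathfrak P=\fp k[\zeta]$ and $\mathfrak A=\mathfrak ak[\zeta]$ have the same elements of degree at most $T'$. The ideal $\mathfrak P$ is radical, of some pure dimension $m$ and degree $\Delta$, and $\mathfrak A$ has length $2$ along each component.

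After a general linear change of coordinates, $k(\zeta_1,\dots,\zeta_m)[\zeta_{m+1},\dots,\zeta_M]/\mathfrak A$ has dimension $2\Delta$ over $k(\zeta_1,\dots,\zeta_m)$. It is a quotient of the algebra in \ref{fact:SS} attached to $M-m$ general combinations of the generators of $I$. So it has a basis of monomials of degree at most $MT$. Multiplying these by monomials in $\zeta_1,\dots,\zeta_m$ and applying \ref{fact:chardin} to $\mathfrak P$ gives
$$
2\Delta\binom{T'-MT+m}{m}\leq\Delta\binom{T'+m}{m}.
$$
This is false, since the ratio of the binomial coefficients is at least $1-mMT/T'\geq2/3$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $Y\subset\bA^N$ be an irreducible cone, and let $P$ be a vector of forms of degree $D$ with no zero on $Y\setminus\{0\}$. Suppose that, at the generic point of $Y$, the vector $P$ lies in the span of polynomial vectors $P_1,\dots,P_t$ of degree less than $D$. Then $\dim Y\leq t$.
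\end{lemma}

\begin{proof}
The variety $\{P=\sum\lambda_iP_i\}\subset Y\times\bA^t$ dominates $Y$. Its fibers over $\bA^t$ have no points at infinity, so they are finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
Let $x$ be the generic point of $Y$, and put $a=G(x)$ and $m=\dim Y$. The hypothesis gives $2m>N$. Suppose that $f_e$ vanishes on $Y$.

\emph{Case $e=2j+1$.} The vector $\nabla f_e=a^{(j)}$ is conormal to $Y$ and has degree $(d-1)q^j$. By Lemma~\ref{lem:conormal}, the conormal space is spanned by $N-m$ vectors of degree $\ll q^j$. Since $d>C$, Lemma~\ref{lem:span} gives $m\leq N-m$, a contradiction.

\emph{Case $e=2j$.} The Hessian of $F$ may vanish, so we first twist by Frobenius, in the spirit of \cite{BDP18}. Let $Y_s$ be the image of $Y$ under $z\mapsto(z^{p^s},G(z))$, where powers are taken entrywise. Its function field is $L_s=k(x^{p^s},a)$. Give the first $N$ coordinates weight $p^s$ and the others weight $d-1$. Raising the equations of $Y$ and of the graph of $G$ to the power $p^s$ shows that $Y_s$ is a component of a set defined in weighted degree at most $Np^sdq^{j-1}$. By Lemma~\ref{lem:conormal} and Cramer's rule, the space
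$$
E_s=\Big\{\lambda\in L_s^N:\ \sum\lambda_i\,da_i=0\text{ in }\Omega_{L_s/k}\Big\}
$$
has a basis whose entries are polynomials in $x$ of degree at most $Cp^sdq^{j-1}$.

Suppose $p^s<q/(Cd)$. Then the entries of $x^{(j)}$ are $p$-th powers in $L_s$, so differentiating $x^{(j)}\cdot a=0$ gives $x^{(j)}\in E_s$. Lemma~\ref{lem:span} yields $\dim E_s\geq m$. Thus the $da_i$ span a space of dimension at most $N-m$. Since $L_{s+1}=L_s^p(a)$ and $[L_s:L_s^p]=p^m$, we obtain $[L_s:L_{s+1}]\geq p^{2m-N}$. Multiplying over all such $s$,
$$
[k(Y):k(a)]\geq\Big(\frac q{Cd}\Big)^{2m-N}>d^{(\theta-1)(2m-N)}\geq d^N.
$$
However, $F$ and $N-1$ general combinations of the entries of $G$ form a system of parameters of $k[z]$. The ring $k[z]$ is free of rank $d(d-1)^{N-1}$ over the subring they generate, so $[k(Y):k(a)]\leq d^N$. This is a contradiction.
\end{proof}

\section{Transverse subspaces to Frobenius classical hypersurfaces}\label{sec:classical}

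\begin{proof}[Proof of Theorem~\ref{thm:classical}]
We may assume $q\geq d^r$. Frobenius classicality says that $f_2$ does not vanish on $X$, so $e_0\geq3$ and $\delta_{e_0}\geq dq$. Apply Proposition~\ref{prop:count} to $i$-planes with $i\leq r$. The first term is at most $d^r/q$. So are the others, because $\min\{2u-1,i+1\}\leq ru$ and, with $m=n-i-\sigma\geq1$,
$$
n-v-\sigma\leq r+m-1\leq rm.
$$
If $c=1$, then $\nu_r=0$. If $c\geq2$, then $r+1\leq rc$, and Lemma~\ref{lem:very} gives $\nu_r\ll d^r/q$. Now use \eqref{eq:flags}.
\end{proof}

\section{A refinement in good characteristic}\label{sec:tame}

This section proves Theorem~\ref{thm:tame}. As before, it suffices to show $\pi_r+\nu_r\ll d^\theta/q$. By Theorem~\ref{thm:main}, we may assume
$$
N>50c,\qquad d>C,\qquad q>Cd^{\theta}\geq Cd^{100}.
$$

\subsection{Second and third derivatives}

Let $H=H(x)$ be the Hessian matrix of $F$ and let $h=\det H$. Let $\Theta(w,w')$ be the vector with entries $w\cdot(\partial_lH)w'$, and write $a=G(x)$. Euler's identity gives
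$$
x\cdot a=dF(x),\qquad Hx=(d-1)a,\qquad\Theta(w,x)=(d-2)Hw,
$$
where $dF(x)$ means $d$ times $F(x)$. In particular, $G$ vanishes only at the origin of $\bA^N$, so it is a finite map.

The degree of the Gauss map onto its image divides $d(d-1)^{n-1}$, so this map is generically unramified. If $Hw=0$ at a general point of $X$, then $w\cdot a=0$, and $w$ is a tangent vector killed by the Gauss map. Hence $w\in kx$, which forces $w=0$. So $h$ does not vanish identically on $X$. Proposition~\ref{prop:proper} now shows, by induction, that
\begin{equation}\label{eq:regular}
F,h,f_2,\dots,f_{2c}\ \text{ is a regular sequence.}
\end{equation}
In particular, $e_0>2c$.

\begin{lemma}\label{lem:generic}
Let $x$ be the generic point of an irreducible variety $Y\subset\bA^N$ of codimension $b$, and let $K$ be an algebraic closure of $k(Y)$. Let $\lambda\in K^t$, with $t\leq N$, and let $1\leq i\leq N$. Consider any set of polynomials $P$ over $\bF_q$, of degree at most $\sqrt q$, that vanish at $(x^{(0)},\dots,x^{(i)},\lambda)$. Then the equations $P(x^{(0)},\dots,x^{(i-1)},z,\lambda)=0$ define a subset of $K^N$ of dimension at least $N-4b-2t$.
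\end{lemma}

\begin{proof}
Let $\kappa$ be the codimension of this subset. In $M=2iN+it$ variables, consider the equations $P(z_l,\dots,z_{l+i},\lambda_l)=0$ for $0\leq l<i$. The point $z_l=x^{(l)}$, $\lambda_l=\lambda^{(l)}$ lies on a component $\Omega$ of their zero set. Forget $z_{2i-1},\dots,z_i$ in turn. Each fiber through our point has dimension at most $N-\kappa$, so $\Omega$ has codimension $\kappa'\geq i\kappa$. Also $\deg\Omega\leq q^{\kappa'/2}$.

Choose $N-b$ algebraically independent coordinates of $x$. The monomials in the corresponding coordinates of $z_0,\dots,z_{2i-1}$, with all exponents less than $q$, are linearly independent on $\Omega$. By \ref{fact:chardin}, $q^{2i(N-b)}\ll q^{M-\kappa'/2}$. As $q$ is large, $\kappa'\leq i(4b+2t)$.
\end{proof}

\begin{lemma}\label{lem:independent}
Let $1\leq v\leq c$, and let $x$ be the generic point of an irreducible variety in $\bA^N$ of codimension $b\leq3v$, with $h(x)\neq0$. Put $w=H^{-1}\sum_{l=1}^{v-1}\lambda_la^{(l)}$ and $w'=H^{-1}\sum_{l=1}^{v-1}\mu_la^{(l)}$. There is no relation
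\begin{equation}\label{eq:relation}
\Theta(w,w')+\sum_{l=0}^{v-1}\alpha_la^{(l)}+\sum_{l=1}^{v-1}\beta_lHx^{(l)}=0
\end{equation}
in which either $\lambda$ and $\mu$ are both nonzero, or $\lambda=\mu=0$ and $(\alpha,\beta)\neq0$.
\end{lemma}

\begin{proof}
We begin with Birch's diagonal argument \cite{Bir62}. The cones $\{\Theta(y,y')=0\}\subset\bA^{3N}$ and $\{\Theta(y,y)=0\}\subset\bA^{2N}$, in which the base point of $\Theta$ also varies, meet the diagonals only at the origin. So they have dimensions at most $2N$ and $N$. Taking fibers over $x$, we get
\begin{equation}\label{eq:birch}
\dim\{y:\Theta(y,y)=0\}\leq b,\qquad\dim\{y':\dim\ker\Theta(\cdot,y')\geq\kappa\}\leq N+b-\kappa.
\end{equation}

Let $i$ be the largest index of a nonzero coefficient in \eqref{eq:relation}. Then $i\geq1$, since $a\neq0$. Replace $x^{(i)}$ by an unknown $z$, and $a^{(i)}$ by $G(z)$. After multiplication by $h^2$ the equation has degree $\ll d$, so by Lemma~\ref{lem:generic} its solution set has dimension at least $N-20v$. The same then holds for the zero set of its part of top degree in $z$.

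If $\lambda_i=\mu_i=0$, that part is a nonzero multiple of $G(z)$ or of $Hz$, which vanishes only at $0$. If $\lambda_i\mu_i\neq0$, it is a multiple of $\Theta(H^{-1}G(z),H^{-1}G(z))$, whose zero set has dimension at most $3v$ by \eqref{eq:birch}. Both cases are impossible.

By symmetry and scaling, we are left with $\lambda_i=1$ and $\mu_i=0$. The top part is $\Theta(H^{-1}G(z),w'')$, where $w''=w'+\alpha_ix/(d-2)$. Hence $\kappa=\dim\ker\Theta(\cdot,w'')\geq N-20v$. Let $j\geq1$ be the largest index with $\mu_j\neq0$. Apply Lemma~\ref{lem:generic} to the minors expressing that the kernel has dimension at least $\kappa$, now with $x^{(j)}$ as the unknown. Together with \eqref{eq:birch}, this gives $N-20v\leq N+b-\kappa$. Thus $N\leq43v$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tame}}

We improve the bound for $\Delta$ in the case $u>v$ of Proposition~\ref{prop:count}. Since $e_0>2c$, the bound obtained there is $\Delta\ll\Delta_0$, where
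$$
\Delta_0=\delta_1\cdots\delta_{2v}(dq^v)^{n-\sigma-2v}=d^{n-v-\sigma}q^{v(n-v-\sigma)}.
$$

\begin{prop}\label{prop:refined}
We have $\Delta\ll q^{v(n-v-\sigma)}\big(d^{n+2}q^{-\sigma-1}+d^{4v}\big)$.
\end{prop}

\begin{proof}
We divide the varieties $\Sigma\subset S(V^\perp)$ into $\ll1$ classes and bound the total degree of each. In Cases 1--3 we apply Lemma~\ref{lem:bezout}, using $f_1,\dots,f_{2v}$ and $\cM_v^*$ at all unspecified steps.

\emph{Case 1: $h$ vanishes on $\Sigma$.} By \eqref{eq:regular}, we can use $F,h,f_2,\dots,f_{2v}$ for the first $2v+1$ steps. The total degree is $\ll\Delta_0q^{-v}\leq\Delta_0q^{-\sigma-1}$.

From now on, let $x$ be a general point of $\Sigma$, with $h(x)\neq0$. The vectors $a^{(0)},\dots,a^{(v-1)}$ form a basis of $V$. Let $s$ be the corank of the symmetric matrix $\Gamma=(a^{(i)}\cdot H^{-1}a^{(j)})_{1\leq i,j<v}$. The space
$$
T=\{w\in V^\perp:Hw\in V\}
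$$
has dimension $s+1$ and contains the tangent space to the cone over $\Sigma$. So $s\geq\sigma$.

Fix a maximal invertible principal submatrix $\Gamma_I$, and work on the open set $O\subset\bA^N$ where $h\det\Gamma_I\neq0$. For each of the $s$ indices $i\notin I$, define
$$
w_i=H^{-1}\Big(a^{(i)}-\sum_{l\in I}\gamma_{il}a^{(l)}\Big)
$$
by requiring $w_i\cdot a^{(l)}=0$ for $l\in I$. If $s>0$, fix $i_0\notin I$ and put $\phi_i=w_{i_0}\cdot Hw_i$. The $\phi_i$ are entries of the Schur complement of $\Gamma_I$, so they vanish on $\Sigma$. They are quotients of forms of degree $\ll dq^{v-1}$. As $a^{(l)}$ has zero differential for $l\geq1$, we have $\nabla\phi_i=-\Theta(w_{i_0},w_i)$. Up to sign, the gradients of $f_1,\dots,f_{2v-1}$ and the $\phi_i$ form the list
$$
J=\big(a^{(0)},\dots,a^{(v-1)},\ Hx^{(1)},\dots,Hx^{(v-1)},\ \Theta(w_{i_0},w_i)\text{ for }i\notin I\big).
$$
It has fewer than $3v$ members. By Lemma~\ref{lem:independent}, it is independent outside a subset of $O$ of codimension greater than $3v$.

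\emph{Case 2: $J$ is dependent on $\Sigma$, or $s>\sigma$.} Use $f_1,\dots,f_{2v-1}$ for the first $2v-1$ steps. For the next $\sigma+1$ steps, use the maximal minors of $J$ if it is dependent, and otherwise use $f_1,\dots,f_{2v-1}$ and the $\phi_i$. These equations have degree $\ll dq^{v-1}$ after clearing denominators. The total degree is $\ll d\Delta_0q^{-\sigma-1}$.

\emph{Case 3: $J$ is independent, and $Hx^{(v)}$ lies in its span, on $\Sigma$.} The maximal minors of $(J,Hx^{(v)})$ have degree $\ll q^v$ and vanish on $\Sigma$. On a component of their zero set containing $\Sigma$, the vector $x^{(v)}$ lies generically in the span of $H^{-1}J$. By Lemma~\ref{lem:span}, such a component has dimension less than $3v$ in $\bA^N$. We can therefore use these minors for steps $2v$ through $N-3v$, after $f_1,\dots,f_{2v-1}$. At most $3v$ steps remain, and the total degree is $\ll d^{4v}q^{v(n-v-\sigma)}$.

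\emph{Case 4: $s=\sigma$, and $(J,Hx^{(v)})$ is independent.} General linear forms $\ell_1,\dots,\ell_\sigma$ cut each such $\Sigma$ transversally in $\deg\Sigma$ general points $x$. We count these points. Put $y=x^{(v)}$. The pair $(x,y)\in\bP^n\times\bP^n$ satisfies the following equations in $(z,z')$:
\begin{enumerate}[label=(\roman*)]
\item $f_1,\dots,f_{2v-1}$, the $\phi_i$ and the $\ell_l$ vanish at $z$, and the conjugates $\ell_l^{(v)}$ vanish at $z'$;
\item $z'\cdot G(z)^{(i)}=0$ for $0\leq i<v$;
\item the $(v+1)$-minors of $(G(z'),G(z)^{(0)},\dots,G(z)^{(v-1)})$ vanish;
\item the $2$-minors of $(z',z^{(v)})$ vanish.
\end{enumerate}
The last three groups have bidegrees at most $(dq^{v-1},1)$, $(2dq^{v-1},d)$ and $(q^v,1)$.

The space $T$ is now the tangent space to the cone over $\Sigma$. It is annihilated by $V$, by $J$ and by $Hy=\nabla f_{2v}$, while the $\ell_l$ cut it down to $kx$. Hence the $3v+3\sigma-1$ equations (i) and (ii) have independent differentials.

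Write $G(y)=\sum_{i<v}\lambda_ia^{(i)}$. Here $\lambda_0\neq0$, since $a^{(1)},\dots,a^{(v)}$ are independent. For a tangent vector $(\xi,\eta)\in k^N\times k^N$, the equations (ii) and (iii) linearize to
$$
a\cdot\eta+y\cdot H\xi=0,\qquad a^{(i)}\cdot\eta=0\ \ (0<i<v),\qquad H(y)\eta-\lambda_0H\xi\in V.
$$
Pairing the last relation with $y\in V^\perp$ gives $(d-1)\lambda_0\,a\cdot\eta=\lambda_0\,y\cdot H\xi$. As $p\nmid d$, the first relation then gives $Hy\cdot\xi=0$. Together with (i), this places $2v+2\sigma$ independent conditions on $\xi$. If $\xi=0$, then $\eta\in T^{(v)}$, and (i) gives $\eta\in ky$. Hence the differentials of (i)--(iii) have rank at least $n+2v+2\sigma$. If we add (iv), then $\eta\in ky$, so $\xi\in T$ and hence $\xi\in kx$. The full system thus has rank $2n$.

Select $2n$ equations with independent differentials, taking all of (i) and (ii), as many as possible from (iii), and the rest from (iv). Put $m=n-2v-2\sigma$. For some $\epsilon\geq0$, we have taken $m-\epsilon$ equations from (iv) and $N-v-\sigma+\epsilon$ from (iii). There are $\ll1$ possible selections. For each, the number of isolated solutions is at most the intersection number on $\bP^n\times\bP^n$ \cite[\S12.2]{Ful98}. In every term of that number, exactly $m+1$ of the equations (ii)--(iv) contribute their degree in $z$. The number is therefore
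$$
\ll\delta_1\cdots\delta_{2v-1}\,(dq^{v-1})^{\sigma}\,d^{N-v-\sigma+\epsilon}\,(q^v)^{m-\epsilon}(dq^{v-1})^{1+\epsilon}
=d^{n+2}q^{v(n-v-\sigma)-\sigma-1}(d^2/q)^\epsilon.
$$
Since $d^2\leq q$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Since $e_0>2c$, we have $\kappa=1$ in \eqref{eq:caseA}, and the types with $u\leq v$ contribute $\ll d^2/q$ to $\pi_r$. By \eqref{eq:caseB} and Proposition~\ref{prop:refined}, each remaining type contributes
$$
\ll d^{n+2}/q^{c+1}+d^{4v}/q^{c-\sigma}\ll d^\theta/q,
$$
because $c-\sigma\geq v$.

Now let $\Lambda$ be transverse but not very transverse. Then $X\cap G^{-1}(\Lambda^\perp)$ has a component $Y$ of dimension $c-1$. Suppose $h(x)\neq0$ at a general point $x\in Y$. The $r+1$ equations of $G^{-1}(\Lambda^\perp)$ then have independent gradients spanning $H\Lambda$, so they define $Y$ near $x$. As $F$ vanishes on $Y$, we get $Hx=(d-1)a\in H\Lambda$. Hence $x\in S(\Lambda)$, contradicting transversality. So $Y\subset X\cap\{h=0\}$, and Lemma~\ref{lem:very} with $b=2$ gives $\nu_r\ll d^{r+1}/q^{2c}\ll d^\theta/q$.
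\end{proof}

\section{Fermat hypersurfaces with few transverse subspaces}\label{sec:fermat}

The examples have many rational hyperplanes that are tangent at a pair of conjugate points. We detect these by a second moment computation.

\begin{proof}[Proof of Theorem~\ref{thm:fermat}]
We may assume $\theta\geq1$. Choose $\alpha\neq1/2$ with $(c+1)/n<\alpha<\min\{(c+2)/n,1/\theta\}$. There are infinitely many primes $q$ such that $q+1$ has a divisor $D=q^{\alpha+o(1)}$. For $\alpha<1/2$ this follows from the Bombieri--Vinogradov theorem \cite[Chapter~28]{Dav00}, and for $\alpha>1/2$ we take complementary divisors. Let $q\to\infty$ through such primes, and put $d=D+1$. Then $q/d^\theta\to\infty$, $D^n/q^{c+1}\to\infty$ and $D^n\leq q^{c+2}$.

Choose $t\in(\bF_q^*)^N$ and a rational $r$-plane $\Lambda$ uniformly at random, and let $X=\{\sum t_iz_i^d=0\}$. This hypersurface is smooth. It suffices to show that $S(\Lambda)$ is nonempty with probability tending to $1$.

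The group $\{y\in\bF_{q^2}^*:y^D\in\bF_q\}$ is a union of $D$ cosets of $\bF_q^*$, which we call rays. Let $\mathcal P$ consist of the vectors $x$ with $x_0=1$ whose $N$ coordinates lie on distinct rays. Then $|\mathcal P|\sim(qD)^n$. The rational span $U_x$ of $x$ has dimension $2$. Its rational vectors are the $(\ell(x_i))_i$, for $\bF_q$-linear forms $\ell$ on $\bF_{q^2}$.

With products and powers taken entrywise, the event $x\in S(\Lambda)$ means $U_x\subset\Lambda\subset(tx^D)^\perp$. It requires two linear conditions on $t$, which hold with probability $\sim q^{-2}$. So the event has probability $\sim P=q^{-2c-r-1}$, and $|\mathcal P\cap S(\Lambda)|$ has mean
$$
\mu\sim D^nq^{-c-1}\to\infty.
$$

For $x,x'\in\mathcal P$, let $u$ and $v$ be the dimensions of $U=U_x+U_{x'}$ and $W=\langle x^D,x'^D\rangle$. Let $w\geq u$ be the dimension of the span of their entrywise products. Both points lie in $S(\Lambda)$ with probability at most $(1+o(1))P^2\Phi$, where
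$$
\Phi=q^{(4-u)c+(2-v)(r+1)+uv-w}.
$$
If $v>c$, the probability is zero and we put $\Phi=0$. By Chebyshev's inequality, it suffices to show that, for each $x$, the average of $\Phi$ over $x'$ is at most $1+o(1)$.

We use two observations. If $u=2$, then $x'_i=\varphi(x_i)$ for an $\bF_q$-linear map $\varphi$ fixing $1$. If $u=3$, then $\ell(x_i)=\ell'(x_i')$ for all $i$, for some nonzero linear forms $\ell,\ell'$.

\emph{Case $v=2$.} This occurs only for $c\geq2$.
\begin{itemize}
\item If $u=4$ and $w=8$, then $\Phi=1$.
\item If $u=4$ and $w<8$, then $\Phi\leq q^4$. One of at most $q^8$ nontrivial linear relations $\ell_1(x_i,x_i')x_i^D=\ell_2(x_i,x_i')x_i'^D$ holds for all $i$. Fix the rays of the $x_i'$. For all but at most one $i$, the relation is a nonzero polynomial equation of degree at most $D+1$ on the ray of $x_i'$. The contribution is $\ll q^{12}(D/q)^{n-1}\leq q^{15-r}$.
\item If $u=3$, then $\Phi\leq q^{c+3}$. Given $\ell$ and $\ell'$, all but at most one of the $x_i'$ lie on given lines missing $0$, and so take at most $D$ values. There are $\ll q^5D^n$ such $x'$, contributing $\ll q^{8-r}$.
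\item If $u=2$, then $\Phi\leq q^{2c+2}$ and $x'$ is determined by $x_1'$. The contribution is $\ll q^{3-r}$.
\end{itemize}

\emph{Case $v=1$.} Now $x'^D=x^D$, so $x_i'$ and $x_i$ have the same norm, and $\Phi=q^{(4-u)c+r+1}$.
\begin{itemize}
\item If $u=4$, there are at most $D^n$ choices of $x'$, contributing at most $(1+o(1))q^{1-c}$.
\item If $u=3$, then three suitable coordinates of $x'$ determine $(\ell,\ell')$ up to a scalar. Every other coordinate lies on a given line and a given smooth conic. There are $\ll D^3$ choices, contributing $\ll qD^{3-n}=o(1)$.
\item If $u=2$, then $\varphi$ preserves the norm on three rays, so it is an isometry fixing $1$. There are two choices, contributing $\ll1/\mu$.
\end{itemize}
Since $r\geq16$, the total is at most $1+o(1)$, both for $c=1$ and for $c\geq2$.
\end{proof}

\end{document}
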